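\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\swapnumbers

\newcommand\loc{\mathcal O}
\newcommand\LL{\mathcal L}
\newcommand\Aa{\mathcal A}
\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\St{\mathrm{St}}
\newcommand\git{/\!/}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Proj{Proj}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\ord{ord}
\DeclareMathOperator\vol{vol}

\title{Frobenius Splitting of Quotients and Varieties of Fano Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the conjecture of Schwede and Smith, that a projective variety of globally F-regular type is of Fano type, for varieties of any dimension with a reductive group action of complexity at most two. The main tool is a result in a single characteristic $p$. Once $p$ exceeds an explicit bound, read off from the weights of the anticanonical sections, a Frobenius splitting of a projective $G$-variety can be replaced by one which preserves invariants.

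The first application of this tool is that, above the same bound, every GIT quotient of a product of Frobenius split (respectively, globally F-regular) projective varieties is Frobenius split (respectively, globally F-regular). The bound does not depend on the number of factors or on the linearization. The second concerns characteristic zero: F-regular type and dense F-pure type pass to graded direct summands, and so to projective GIT quotients, with no $\Q$-Gorenstein assumption on either side. The last is a vanishing theorem for GIT quotients in positive characteristic.
\end{abstract}

\maketitle

\section{Introduction}

A normal complex projective variety $X$ is of \emph{Fano type} if $(X,\Delta)$ is klt and $-(K_X+\Delta)$ is ample for some effective $\Q$-divisor $\Delta$. Schwede and Smith \cite{SS} proved that the general reduction modulo $p$ of such a variety is globally F-regular. The converse, now known as the Schwede--Smith conjecture, is the global form of a problem of Hara and Watanabe \cite{HW}. A second gap in the theory was pointed out by Schoutens \cite{Sch}: it was not known whether having F-regular reductions passes to quotients by reductive groups. He avoided the difficulty by introducing ultra-F-regularity. In this paper we close the second gap for projective varieties, and use the method to prove a case of the conjecture in every dimension.

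The \emph{complexity} of an action of a connected reductive group $G$ is the least codimension of an orbit of a Borel subgroup.

\begin{main}\label{T:Fano}
Let $X$ be a normal complex projective variety on which a connected reductive group acts with complexity at most two. Then the following are equivalent:
\begin{enumerate}
\item $X$ is of Fano type.
\item $X$ is of globally F-regular type.
\item $X$ is of dense globally F-regular type.
\end{enumerate}
\end{main}

The implication (1)$\implies$(2) is the theorem of \cite{SS}, and (2)$\implies$(3) is trivial. We prove (3)$\implies$(1) in \S\ref{s:proof}. The conjecture was established for surfaces by Okawa \cite{Oka}, Gongyo and Takagi \cite{GT}, and Hwang and Park \cite{HP}, and for Mori dream spaces by Gongyo, Okawa, Sannai and Takagi \cite{GOST}. Ajit and Apsley \cite{AA} recently proved it under the assumption that the F-signatures of the reductions of a cone over $X$ stay away from zero. Theorem~\ref{T:Fano} assumes neither finite generation nor any uniformity in $p$. It covers, for example, all threefolds with a non-trivial $\C^*$-action, all fourfolds with a three-dimensional $\mathrm{SL}_2$-orbit, and all projectivized toric vector bundles of rank three.

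The proof moves Frobenius splittings from $X$ to its quotient by a Borel subgroup, which is an open variety of dimension at most two. For a torus this is done by taking homogeneous components; see Achinger, Ilten and S\"u\ss\ \cite{AIS}. For other groups there is no Reynolds operator in characteristic $p$, and the weights of a splitting grow with $p$. We get around this as follows. For a weight $\nu$, let $|\nu|$ be the maximum of $\langle\nu,\alpha^\vee\rangle$ over all roots $\alpha$. Define the \emph{level} of a normal projective $G$-variety by
\[
 \ell(X):=\sup\bigl\{\,|\nu|/m \;:\; m\geq 1,\ \nu\text{ a weight of }H^0(X,-mK_X)\,\bigr\}.
\]
Empty maxima and suprema are zero. The level is finite, and it is bounded on the reductions of a complex variety (Lemma~\ref{L:level}). Let $h$ be the largest Coxeter number of a simple factor of $G$, with $h=1$ for a torus. Theorem~\ref{T:St} says that when $p\geq\ell(X)+h-1$, the existence of a splitting implies the existence of one which is equivariant after tensoring with a Steinberg module.

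Splittings of the latter kind come from the canonical splittings of Mathieu \cite{Mat}. They were brought into invariant theory by Hashimoto \cite{Has1,Has2}, who constructed them on a representation whose symmetric algebra has a good filtration. The new point is that they exist on every split variety of small level.

\subsection*{Application 1: Quotients in Positive Characteristic}

\begin{main}\label{T:quot}
Let $G$ be a connected reductive group over an algebraically closed field of characteristic $p$. Let $X_1,\dots,X_n$ be normal projective $G$-varieties such that
\[
 p\geq \ell(X_i)+h-1\qquad\text{for each }i.
\]
Let $\Aa$ be an ample $G$-linearized line bundle on $X:=X_1\times\dots\times X_n$ and put $R:=\bigoplus_{m\geq0}H^0(X,\Aa^m)^G$. If each $X_i$ is F-split, then so are $R$ and $X\git G=\Proj R$. If each $X_i$ is globally F-regular, then $R$ is strongly F-regular and $X\git G$ is globally F-regular.
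\end{main}

Some restriction on $p$ is necessary, already for projective space. Indeed, every reductive group which is not linearly reductive has a representation whose ring of invariants is not Cohen--Macaulay \cite{Kem}.

\subsection*{Application 2: Quotients in Characteristic Zero}
A splitting divides weights by a power of $p$, and this is what lies behind Theorem~\ref{T:quot}. It does the same to degrees, which gives a result in which no group appears. Reductions are denoted by a subscript $\mu$; see \S\ref{s:red}.

\begin{main}\label{T:type}
Let $R\subset S$ be finitely generated, positively graded $\C$-algebras with $R_0=S_0=\C$, and suppose $R$ is a direct summand of $S$ as an $R$-module. For general $\mu$, if $S_\mu$ is F-split, or strongly F-regular, then so is $R_\mu$.

In particular, if a normal complex projective variety is of (dense) F-split type, or of (dense) globally F-regular type, then so is each of its GIT quotients by a reductive group.
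\end{main}

The inclusion $R_\mu\subset S_\mu$ need not split for any $\mu$ \cite{HJPS}. Descent of klt singularities is due to Schoutens \cite{Sch} for $\Q$-Gorenstein rings, and to Braun, Greb, Langlois and Moraga \cite{BGLM} and Zhuang \cite{Zhu} for klt type. Yamaguchi \cite{Yam} proved descent of dense F-pure type when the subring is $\Q$-Gorenstein. Our proof uses the retraction $S\to R$ only on a fixed finitely generated submodule. Ajit and Apsley \cite{AA} use this idea in their proof of Zhuang's theorem.

\subsection*{Application 3: Vanishing Theorems}
The vanishing theorems of \cite{Sch} for quotients of Fano varieties now have a counterpart in an explicit range of positive characteristics.

\begin{main}\label{T:van}
In the situation of Theorem~\ref{T:quot}, suppose each $X_i$ is globally F-regular. Then $Y:=X\git G$ is Cohen--Macaulay, and $H^i(Y,\LL)=0$ for every nef line bundle $\LL$ and every $i>0$. If $\LL$ is nef and big, then $H^i(Y,\LL^{-1})=0$ for $i<\dim Y$.
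\end{main}

\subsection{Remark on what remains open}
We do not prove the Schwede--Smith conjecture in general. Complexity enters only through Proposition~\ref{P:surf}, on open varieties of dimension at most two; every other step works in any complexity. We also do not treat descent of F-regular type to pure subrings of rings which are neither graded nor of klt type.

\subsection{Remark on the group}\label{R:group}
Passing to a central cover of $G$ changes neither invariants, complexity, level nor $h$. We therefore assume that the derived group of $G$ is simply connected. Then every line bundle on a normal $G$-variety can be linearized \cite{KKLV}. We fix a maximal torus $T$, a Borel subgroup $B=TU$, and a character $\rho$ of $T$ with $\langle\rho,\alpha^\vee\rangle=1$ for all simple roots $\alpha$.

\section{Splittings and Reduction Modulo $p$}

Throughout, $k$ is an algebraically closed field of characteristic $p$, and $q=p^e$ with $e\geq1$.

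\subsection{Global F-regularity}\label{s:gfr}
A normal variety $X$ over $k$, not necessarily complete, is \emph{F-split} if $\loc_X\to F_*\loc_X$ splits. It is \emph{globally F-regular} if for each effective Weil divisor $D$, the map $\loc_X\to F^e_*\loc_X(D)$ splits for some $e$. Its local rings are then strongly F-regular. We use two standard facts; see \cite{SS}.
\begin{enumerate}
\item[(F1)] Let $X\dashrightarrow X'$ be a birational map of normal varieties such that every prime divisor of $X'$ is the transform of one of $X$. If $X$ is globally F-regular, then so is $X'$. Indeed, splittings restrict to open sets and extend over closed sets of codimension at least two.
\item[(F2)] By duality, $\Hom(F^e_*\loc_X(D),\loc_X)=H^0(X,(1-q)K_X-D)$. In particular, $-K_X$ is big if $X$ is projective and globally F-regular.
\end{enumerate}

\subsection{Splitting a linear system}\label{s:qsplit}
Let $X$ be normal and projective. To keep all maps $k$-linear, we work with the subsheaf $\loc_X^{q}\subset\loc_X$ of $q$-th powers. Let $\LL$ be a reflexive sheaf of rank one and $W\subset H^0(X,\LL)$ a non-zero subspace. We call $(\LL,W)$ \emph{$q$-split} if the multiplication map $W\otimes\loc_X^q\to\LL$ has an $\loc_X^q$-linear left inverse. Equivalently, the evaluation map
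\begin{equation}\label{eq:M}
 M_q:=\Hom_{\loc_X^q}(\LL,\loc_X^q)\longrightarrow W^*
\end{equation}
is surjective.

\begin{lemma}\label{L:W}
If $X$ is projective and globally F-regular, then each $(\LL,W)$ is $q$-split for all $q\gg0$. A product of globally F-regular projective varieties is globally F-regular.
\end{lemma}

\begin{proof}
Let $W_q\subset W$ be the common kernel of the elements of $M_q$. Composing with a Frobenius splitting gives $W_{pq}\subset W_q$. Global F-regularity, applied to the divisor of a non-zero $w\in W$, shows that $w\notin W_q$ for some $q$. As $W$ is finite dimensional, $W_q=0$ for $q\gg0$.

If $(\LL_1,W_1)$ and $(\LL_2,W_2)$ are $q$-split, then so is $(\LL_1\boxtimes\LL_2,W_1\otimes W_2)$. Every effective divisor on a product is contained in the divisor of a section of some $\LL_1\boxtimes\LL_2$. This proves the second assertion.
\end{proof}

\subsection{Reductions}\label{s:red}
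Finitely many complex varieties, morphisms, divisors and group actions have a model over a finitely generated subring $A\subset\C$, which we enlarge whenever convenient. For a closed point $\mu\in\Spec A$, we write $X_\mu$ for the fibre over the algebraic closure of $A/\mu$. A statement holds for \emph{general} $\mu$ if it holds at all closed points of a dense open set.

We say that $X$ is of \emph{globally F-regular type} if $X_\mu$ is globally F-regular for general $\mu$. It is of \emph{dense} globally F-regular type if this holds for a Zariski dense set of $\mu$. The other types are defined in the same way, and none of them depends on the model. By \cite[Theorem 3.3]{HW}, applied to the reduction of a log resolution, a $\Q$-Gorenstein variety of dense globally F-regular type is klt.

For a finite dimensional $T$-module $V$, we write $|V|$ for the maximum of $|\nu|$ over its weights.

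\begin{lemma}\label{L:level}
A normal projective $G$-variety $X$ has finite level. If $X$ is defined over $\C$, then $\ell(X_\mu)$ is bounded for general $\mu$.
\end{lemma}

\begin{proof}
Embed $X$ equivariantly in a projective space, and let $V$ be the module of linear forms. A weight vector of $H^0(X,\loc(n))$ is integral over the homogeneous coordinate ring. So it satisfies a monic equation, homogeneous in degree and weight, with non-zero constant term. Looking at this term, we see that its weight $\nu$ satisfies $|\nu|\leq n|V|$.

Choose $a>0$ and a non-zero $\theta\in H^0(X,\omega_X(a))$ of some weight $\tau$. Multiplication by $\theta^m$ embeds $H^0(X,-mK_X)$ in $H^0(X,\loc(am))$. Hence $\ell(X)\leq a|V|+|\tau|$. Over $\C$, the same $V$, $a$ and $\tau$ serve for general $\mu$.
\end{proof}

\section{Steinberg Splittings}

In this section $G$ is defined over $k$. Let $G_e$ be its $e$-th Frobenius kernel, and let $\St=\St_q$ be the simple module of highest weight $(q-1)\rho$. We need two facts from representation theory.
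\begin{enumerate}
\item[(R1)] As a $G_e$-module, $\St$ is simple and projective \cite[II.10.2]{Jan}.
\item[(R2)] A finite dimensional $G$-module is semisimple if each of its dominant weights $\lambda$ satisfies $\langle\lambda+\rho,\alpha^\vee\rangle\leq p$ for all positive roots $\alpha$. Indeed, its composition factors are both Weyl modules and induced modules \cite[II.5.6]{Jan}, so there are no extensions between them \cite[II.4.13]{Jan}.
\end{enumerate}

\begin{lemma}\label{L:lift}
Let $M\to M'$ be a surjection of finite dimensional $G$-modules with $|M|<q(p-h+2)$. Then
\[
 (\End(\St)\otimes M)^G\longrightarrow(\End(\St)\otimes M')^G
\]
is surjective.
\end{lemma}

\begin{proof}
Put $N:=\Hom_{G_e}(\St,\St\otimes M)$, and define $N'$ likewise. The map in question is $N^G\to N'^G$, and $N\to N'$ is surjective by (R1). So it suffices to show that $N$ is semisimple.

Since $G_e$ acts trivially on $N$, it is the $e$-th Frobenius twist of a $G$-module $N_0$. Let $\lambda$ be a dominant weight of $N_0$. As $\St$ is simple over $G_e$, the evaluation map $\St\otimes N\to\St\otimes M$ is injective. Hence
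\[
 (q-1)\rho+q\lambda=\sigma+\nu
\]
for a weight $\sigma$ of $\St$ and a weight $\nu$ of $M$. Let $\alpha_0^\vee$ be the highest coroot of a simple factor of $G$. It is dominant, so $\langle\sigma,\alpha_0^\vee\rangle\leq\langle(q-1)\rho,\alpha_0^\vee\rangle$. Therefore $q\langle\lambda,\alpha_0^\vee\rangle\leq|M|$, and so $\langle\lambda,\alpha_0^\vee\rangle\leq p-h+1$. For any positive root $\alpha$ of this factor we get
\[
 \langle\lambda+\rho,\alpha^\vee\rangle\leq\langle\lambda+\rho,\alpha_0^\vee\rangle\leq (p-h+1)+(h-1)=p.
\]
By (R2), $N_0$ is semisimple, and hence so is $N$.
\end{proof}

\begin{definition}
Let $X$ be a normal projective $G$-variety, $\LL$ an equivariant reflexive sheaf of rank one, and $W\subset H^0(X,\LL)$ a non-zero submodule. A \emph{Steinberg splitting} of $(\LL,W)$ of order $q$ is a $G$-equivariant $\loc_X^q$-linear map
\[
 \sigma\colon\St_q\otimes\LL\longrightarrow\St_q\otimes W\otimes\loc_X^q
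\]
such that $\sigma(s\otimes w)=s\otimes w\otimes1$ for all $s\in\St_q$ and $w\in W$.
\end{definition}

\begin{theorem}\label{T:St}
Suppose $p\geq\ell(X)+h-1$. If $(\LL,W)$ is $q$-split and $q>2|W|$, then $(\LL,W)$ has a Steinberg splitting of order $q$.
\end{theorem}

\begin{proof}
By duality, the $G$-module $M_q$ of \eqref{eq:M} is the space of sections of the reflexive hull of $\omega_X^{1-q}\otimes\LL^{-1}$. Multiplication by a weight vector of $W$ embeds it in $H^0(X,(1-q)K_X)$. Thus $|M_q|\leq(q-1)\ell(X)+|W|$, and
\[
 |W\otimes M_q|\leq(q-1)\ell(X)+2|W|<q(\ell(X)+1)\leq q(p-h+2).
\]
The map $W\otimes M_q\to W\otimes W^*=\End(W)$ is surjective by assumption. By Lemma~\ref{L:lift}, the identity of $\St\otimes W$ lifts to an invariant element of $\End(\St)\otimes W\otimes M_q$. Such an element is a Steinberg splitting.
\end{proof}

\begin{lemma}\label{L:prod}
\begin{enumerate}
\item If $(\LL_1,W_1)$ on $X_1$ and $(\LL_2,W_2)$ on $X_2$ have Steinberg splittings of order $q$, then so does $(\LL_1\boxtimes\LL_2,W_1\otimes W_2)$, for the diagonal action on $X_1\times X_2$.
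\item Suppose $p\geq h-1$ and $q>|W|$. If $(\LL,W)$ has a Steinberg splitting of order $q$, then so does $(\LL,kc)$ for each non-zero $c\in W^G$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), start from $\St\otimes(\LL_1\boxtimes\LL_2)$. Apply the first splitting to the factors $\St$ and $\LL_1$, and then the second to the factors $\St$ and $\LL_2$. Both maps are equivariant.

For (2), apply Lemma~\ref{L:lift} to the surjection $W^*\to k$ given by evaluation at $c$. This yields an equivariant retraction $\St\otimes W\to\St\otimes kc$, which we compose with the given splitting.
\end{proof}

The passage to invariants in the next lemma is modelled on Hashimoto's argument in \cite{Has1}.

\begin{lemma}\label{L:inv}
Let $c$ be a non-zero invariant section of $\LL$, and suppose $(\LL,kc)$ has a Steinberg splitting of order $q$. Then, for all $G$-stable open sets $\Omega\subset X$ and all linearized line bundles $\Aa$, there are additive maps
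\[
 \varphi\colon H^0(\Omega,\LL\otimes\Aa^q)^G\longrightarrow H^0(\Omega,\Aa)^G.
\]
They commute with restriction, and they satisfy $\varphi(c)=1$ and $\varphi(a^qf)=a\varphi(f)$ for any invariant section $a$ of a linearized line bundle.
\end{lemma}

\begin{proof}
The sheaf $\Aa^{[q]}\subset\Aa^q$ of $q$-th powers of sections of $\Aa$ is an invertible $\loc_X^q$-module. Tensoring the splitting with it gives an equivariant map
\[
 \sigma\colon\St\otimes\LL\otimes\Aa^q\to\St\otimes\Aa^{[q]}.
\]
If $f$ is invariant, then $s\mapsto\sigma(s\otimes f)$ is a $G$-homomorphism $\St\to\St\otimes H^0(\Omega,\Aa^{[q]})$. Now $G_e$ acts trivially on $H^0(\Omega,\Aa^{[q]})$, and $\End_{G_e}(\St)=k$. So this homomorphism is $s\mapsto s\otimes b^q$ for a unique section $b$ of $\Aa$, and $b$ is invariant. Put $\varphi(f):=b$. The stated properties follow from those of $\sigma$.
\end{proof}

\section{Quotients and Vanishing Theorems}

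Let $R$ be a finitely generated, positively graded domain with $R_0=k$, and let $c\neq0$ be a homogeneous element with $R_c$ regular. Then $R$ is strongly F-regular as soon as some $R$-linear map $F^e_*R\to R$ sends $c$ to $1$ \cite[Theorem 3.3]{HH}. A normal projective variety is F-split, or globally F-regular, exactly when the section ring of an ample line bundle on it is F-split, or strongly F-regular \cite{Sm,SS}. Both properties of rings pass to Veronese subrings, and hence from a normal ring $R$ as above to $\Proj R$.

\subsection{Proof of Theorem~\ref{T:quot}}
We may assume $\dim X>0$, so that negative powers of $\Aa$ have no sections. Let $c\in R_d$ be non-zero, and suppose $(\Aa^d,kc)$ has a Steinberg splitting of order $q$. Lemma~\ref{L:inv} gives maps $R_{d+mq}\to R_m$ for all $m\in\Z$. Extended by zero on the other graded pieces, they form an $R$-linear map $F^e_*R\to R$ sending $c$ to $1$. It therefore suffices to find such a splitting for $c=1$ in the F-split case, and for each homogeneous $c\neq0$ in the globally F-regular case.

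If $X_i$ is F-split, then $(\loc_{X_i},k)$ has a Steinberg splitting of order $p$ by Theorem~\ref{T:St}. By Lemma~\ref{L:prod}(1), so does $(\loc_X,k)$.

Suppose the $X_i$ are globally F-regular, and let $0\neq c\in R_d$. We have $H^1(X_i,\loc_{X_i})=0$ by \cite{Sm}. So $\Aa^d=\LL_1\boxtimes\dots\boxtimes\LL_n$ for some line bundles $\LL_i$. Linearize these, and twist one of them by a character to make the identity equivariant. Put $W_i:=H^0(X_i,\LL_i)$. For $q\gg0$, each $(\LL_i,W_i)$ has a Steinberg splitting of order $q$, by Lemma~\ref{L:W} and Theorem~\ref{T:St}. Since $c\in(W_1\otimes\dots\otimes W_n)^G$, Lemma~\ref{L:prod} gives one for $(\Aa^d,kc)$. \qed

\subsection{Proof of Theorem~\ref{T:van}}
By Theorem~\ref{T:quot}, $Y$ is globally F-regular. The assertions are then Smith's theorems on such varieties \cite[\S4]{Sm}. \qed

\subsection{Proof of Theorem~\ref{T:type}}
Let $r_1,\dots,r_n$ be homogeneous generators of the algebra $R$, and let $\delta$ be the sum of their degrees. Let $M\subset S$ be the $R$-submodule generated by the elements of degree at most $\delta$. It is finitely generated, and the retraction $S\to R$ restricts to a retraction $M\to R$. Choose a model over $A$ for these data. By generic freeness \cite[Lemma 8.1]{HR}, we may assume $S_A/M_A$ is free over $A$. Then $R_\mu\subset M_\mu\subset S_\mu$, and $R_\mu$ is a direct summand of $M_\mu$.

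Let $c\in R_\mu$ be homogeneous of degree $d$, and suppose $\varphi\colon F^e_*S_\mu\to S_\mu$ is $S_\mu$-linear with $\varphi(c)=1$. Replacing $\varphi$ by a homogeneous component, we may assume it sends elements of degree $m$ to elements of degree $(m-d)/q$. The $R_\mu$-module $F^e_*R_\mu$ is generated by the monomials $r_1^{a_1}\cdots r_n^{a_n}$ with all $a_i<q$. These have degree at most $q\delta$, so $\varphi(F^e_*R_\mu)\subset M_\mu$. Composing with the retraction gives an $R_\mu$-linear map $F^e_*R_\mu\to R_\mu$ sending $c$ to $1$.

Take $c=1$ in the F-split case. In the strongly F-regular case $S_\mu$ is a domain, and we take $c\neq0$ with $(R_\mu)_c$ regular. For the last assertion, let $S$ be the section ring of the linearized ample line bundle and let $R$ be its ring of invariants. \qed

\section{Open Surfaces}

A \emph{multi-section ring} of a normal variety $X$ is a ring
\[
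 \bigoplus_{m\in\Z^t}H^0(X,m_1Q_1+\dots+m_tQ_t),
\]
where the $Q_j$ are Weil divisors. The case $\Gamma=0$ of the next result goes back to \cite{GT,HP,Oka}. We need it for an arbitrary $\Gamma$, and we give a proof which covers all cases.

\begin{proposition}\label{P:surf}
Let $Y$ be a smooth complex projective variety of dimension at most two, and let $\Gamma$ be a reduced divisor on $Y$. If $Y^\circ:=Y\setminus\Gamma$ is of dense globally F-regular type, then all its multi-section rings are finitely generated.
\end{proposition}

\begin{proof}
If $\dim Y\leq1$, then by (F2) the variety $Y^\circ$ is either smooth affine or $\mathbb P^1$, and the assertion is clear. So let $Y$ be a surface.

\emph{Step 1: contracting curves.} Let $C\subset Y$ be a curve with negative definite intersection matrix, such that each component of $\Gamma$ lies in $C$ or is disjoint from $C$. We claim that $C$ can be contracted to rational singularities on a normal projective surface.

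We may treat one connected component at a time. Choose a general $\mu$ with $Y^\circ_\mu$ globally F-regular. Over the algebraic closure of a finite field, $C_\mu$ can be contracted \cite[Theorem 2.9]{Art}. By (F1), the resulting singularity is strongly F-regular, and so it is rational \cite{Sm97}. Rationality means that $p_a(D)\leq0$ for all non-zero effective divisors $D$ supported on $C_\mu$. This condition depends only on intersection numbers, so it holds for $C$. The claim now follows from \cite[Theorem 2.3]{Art}. The contracted surface is $\Q$-factorial, since its singularities are rational.

\emph{Step 2: making the surface projective over an affine base.} We find an open set $Y_1\supset Y^\circ$ and a projective morphism $Y_1\to\Sigma$ onto an affine variety, with two properties. First, $\Gamma\cap Y_1$ is a negative definite union of connected components of $\Gamma$. Second, if $\dim\Sigma>0$, then $-K_{Y_1}$ is big over $\Sigma$.

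If $\Gamma$ is zero or negative definite, take $Y_1=Y$ and let $\Sigma$ be a point. Otherwise, the intersection matrix of some connected component $\Gamma_0$ has largest eigenvalue $\lambda\geq0$. By the Perron--Frobenius theorem, $\lambda$ is simple and has an eigenvector with positive entries.

Suppose $\lambda=0$. Then there is an effective divisor $F$ with support $\Gamma_0$ which has intersection number zero with each component of $\Gamma$. So $F$ and its general reductions are nef, and $F^2=0$. Take an effective ample divisor $H$ on $Y$. By (F2), for suitable $\mu$ and $q$ we have
\[
 (1-q)K_{Y_\mu}\sim H_\mu+E+\Gamma',
\]
with $E$ effective and $\Gamma'$ supported on $\Gamma_\mu$. Hence $K_Y\cdot F<0$, and $h^0(nF)\to\infty$ by Riemann--Roch. By the Hodge index theorem, the moving part of $|nF|$ is numerically proportional to $F$. So it defines a fibration of $Y$ over a curve, with general fibre $\mathbb P^1$. The components of $\Gamma$ are vertical, and $\Gamma_0$ is the support of a whole fibre. Remove from the base all points whose fibres lie in $\Gamma$. Call the resulting affine curve $\Sigma$, and its preimage $Y_1$. Then $\Gamma\cap Y_1$ is negative definite by Zariski's lemma.

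Suppose $\lambda>0$. Approximating the eigenvector, we get an effective divisor $F$ with support $\Gamma_0$ which is positive on each component of $\Gamma_0$. It is nef and big. The curves orthogonal to it are those disjoint from $\Gamma_0$. They form a negative definite curve which contains $\Gamma\setminus\Gamma_0$. Contract this curve by Step 1. The image of $F$ is ample by Nakai's criterion, so the complement $\Sigma$ of its support is affine. Take $Y_1:=Y\setminus\Gamma_0$, which is birational over $\Sigma$.

In each case, contract $\Gamma\cap Y_1$ by Step 1. We get a $\Q$-factorial surface $Y'$, projective over $\Sigma$, in which $Y^\circ$ has finite complement. Thus $Y'$ and $Y^\circ$ have the same multi-section rings.

\emph{Step 3: an anticanonical minimal model.} The divisor $-K_{Y'}$ is pseudo-effective over $\Sigma$. If $\dim\Sigma>0$, this holds by construction. If $\Sigma$ is a point and it failed, we would have $K_{Y'}\cdot H>0$ for some ample $H$, contradicting (F2) on a reduction.

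Let $-K_{Y'}=P+N$ be the Zariski decomposition over $\Sigma$. The preimage in $Y$ of the support of $N$, together with $\Gamma\cap Y_1$, satisfies the hypotheses of Step 1. So there is a morphism $g\colon Y'\to Y''$ over $\Sigma$ which contracts exactly $N$. The surface $Y''$ is $\Q$-factorial, and it is of dense globally F-regular type by (F1). So it is klt. Moreover $P=-g^*K_{Y''}$, so $-K_{Y''}$ is nef over $\Sigma$.

\emph{Step 4: $-K_{Y''}$ is big over $\Sigma$.} We need only treat the case where $\Sigma$ is a point. Write $K:=K_{Y''}$, and suppose $K^2=0$. Choose $r\geq1$ with $rK$ Cartier. Choose an ample $\Q$-divisor $H$ so small that
\[
 (H-K)^2<\frac1{r(2r+1)}.
\]
Take a general $\mu$ with $Y''_\mu$ globally F-regular. Then $H_\mu-K_\mu$ is ample, and so
\begin{equation}\label{eq:vol}
 \vol(-K_\mu)\leq (H-K)^2<\frac1{r(2r+1)}.
\end{equation}

On the other hand, $-K_\mu$ is big and has square zero, so it is not nef. Let $C$ be an irreducible curve with $\kappa:=K_\mu\cdot C>0$. Then $\kappa\geq1/r$ and $C^2<0$. Adjunction gives $(K_\mu+C)\cdot C\geq-2$, that is, $-C^2\leq\kappa+2$. Put $t:=\kappa/(-C^2)$. Every effective $\Q$-divisor equivalent to $-K_\mu$ contains $tC$, so $-K_\mu-tC$ is pseudo-effective. The volume of a pseudo-effective divisor on a surface is at least its self-intersection. Hence
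\[
 \vol(-K_\mu)\geq(K_\mu+tC)^2=\frac{\kappa^2}{-C^2}\geq\frac{\kappa^2}{\kappa+2}\geq\frac1{r(2r+1)}.
\]
This contradicts \eqref{eq:vol}.

\emph{Step 5: conclusion.} By the basepoint-free theorem, there is an effective $\Delta\sim_\Q-K_{Y''}$ with $(Y'',\Delta)$ klt. Since
\[
 K_{Y'}+N+g^*\Delta=g^*(K_{Y''}+\Delta),
\]
the pair $(Y',N+g^*\Delta)$ is klt and has $\Q$-trivial log canonical class. Its boundary is big over $\Sigma$. So $Y'$ is of Fano type over the affine variety $\Sigma$, and its multi-section rings are finitely generated by \cite[Corollaries 1.1.9 and 1.3.2]{BCHM}.
\end{proof}

\section{Varieties of Fano Type}

Let $X$ be a normal complex projective $G$-variety, for now of any complexity. Fix Weil divisors $Q_1,\dots,Q_t$ on $X$, and let $\mathcal R$ be their multi-section ring. Every Weil divisor is linearly equivalent to a $B$-stable one \cite[Theorem 1]{FMSS}, so we assume the $Q_j$ are $B$-stable.

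\subsection{The quotient by a Borel subgroup}\label{s:Y}
Let $\Lambda$ be the lattice of weights of $B$-eigenfunctions in $\C(X)$. Choose eigenfunctions $f_\lambda$ of weight $\lambda\in\Lambda$ with $f_\lambda f_{\lambda'}=f_{\lambda+\lambda'}$. By Rosenlicht's theorem, some dense $B$-stable open set $X_0\subset X$ has a geometric quotient $\pi\colon X_0\to Y_0$. The dimension of $Y_0$ is the complexity. After shrinking $Y_0$, we may assume that $Y_0$ is smooth and affine, that $\pi$ is smooth, that the $f_\lambda$ are units on $X_0$, and that the $Q_j$ do not meet $X_0$.

Let $D_1,\dots,D_r$ be the prime divisors in $X\setminus X_0$. They are $B$-stable. The restriction of $\ord_{D_i}$ to $\C(Y_0)$ is trivial or a multiple of a divisorial valuation. Shrink $Y_0$ to an affine open set on which none of the non-trivial restrictions has a centre. The divisors $D_i$ which this adds to the list have the same property.

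Now choose a smooth projective $Y\supset Y_0$ on which all these valuations are given by prime divisors. Call these divisors $E_1,\dots,E_s$. Thus
\[
 \ord_{D_i}|_{\C(Y)}=h_i\ord_{E_{j(i)}}
\]
for integers $h_i\geq0$, where a term with $h_i=0$ is read as zero. Let $\Gamma$ be the union of the other components of $Y\setminus Y_0$, and put $Y^\circ:=Y\setminus\Gamma$.

The next lemma is the usual reduction to eigenvectors of $B$. Knop \cite{Kn} used it in complexity one.

\begin{lemma}\label{L:fg}
If $\mathcal C:=\bigoplus_{n\in\Z^s}H^0(Y^\circ,\sum n_jE_j)$ is finitely generated, then so is $\mathcal R$.
\end{lemma}

\begin{proof}
Linearizing the sheaves $\loc(Q_j)$ on the smooth locus of $X$ makes $\mathcal R$ a rational $G$-algebra. The canonical rational section of $\loc(Q_j)$ is a $B$-eigenvector, since its divisor is $B$-stable. So $\mathcal R^U$ is spanned, in degree $m\in\Z^t$, by the sections of the form $gf_\lambda$ with $g\in\C(Y)$.

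Let $b_i(\lambda,m)$ be the coefficient of $D_i$ in $\operatorname{div}(f_\lambda)+\sum m_jQ_j$. It is linear in $(\lambda,m)$. A function $gf_\lambda$ is a section of $\sum m_jQ_j$ exactly when $g\in\loc(Y_0)$ and
\[
 h_i\ord_{E_{j(i)}}(g)+b_i(\lambda,m)\geq0\qquad\text{for all }i.
\]
In $\mathcal C\otimes\C[\Lambda\times\Z^t]$, take the sum of the graded pieces whose degrees $(n,\lambda,m)$ satisfy $h_in_{j(i)}\leq b_i(\lambda,m)$ for all $i$. This subalgebra is finitely generated by Gordan's lemma. Sending $g\otimes(\lambda,m)$ to $gf_\lambda$, placed in degree $m$, maps it to $\mathcal R^U$. The map is onto, as one sees by taking $n_j=-\ord_{E_j}(g)$. So $\mathcal R^U$ is finitely generated.

The $G$-modules spanned by finitely many generators of $\mathcal R^U$ generate a $G$-stable subalgebra which contains $\mathcal R^U$. By complete reducibility, it is all of $\mathcal R$.
\end{proof}

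\begin{proposition}\label{P:Y}
If $X$ is of dense globally F-regular type, then so is $Y^\circ$.
\end{proposition}

\begin{proof}
Put $Z:=G\times^BX\cong G/B\times X$, and inside it $Z_0:=G\times^BX_0$ and $Z_i:=G\times^BD_i$. The map $Z_0\to Y_0$ is smooth and surjective, and its fibres are $G$-orbits. The $Z_i$ are $G$-stable prime divisors, and $Z_i$ dominates $E_{j(i)}$ when $h_i>0$. All of this remains true for general $\mu$. Let $k$ be the ground field of $Z_\mu$. We obtain two facts.
\begin{enumerate}
\item[(a)] $k(Z_\mu)^{G}=k(Y_\mu)$. Indeed, the two pullbacks of an invariant function to the reduced scheme $(Z_0\times_{Y_0}Z_0)_\mu$ agree, so the function descends.
\item[(b)] For each prime divisor $E'$ on $Y^\circ_\mu$, there are a $G$-stable prime divisor $Z'$ on $Z_\mu$ and an integer $h'>0$ such that $\ord_{Z'}$ restricts to $h'\ord_{E'}$. If $E'$ meets $Y_{0,\mu}$, take the closure of its preimage. Otherwise take one of the $Z_{i,\mu}$.
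\end{enumerate}

By Lemma~\ref{L:level}, we have $p\geq\ell(Z_\mu)+h-1$ for general $\mu$. Fix such a $\mu$ with $X_\mu$ globally F-regular. The flag variety is globally F-regular \cite{LRT}, and hence so is $Z_\mu$ by Lemma~\ref{L:W}.

Let $E=\sum a_{E'}E'$ be an effective divisor on $Y^\circ_\mu$. Choose $Z'$ and $h'$ for each $E'$ as in (b), and put $D:=\sum h'a_{E'}Z'$. This divisor is $G$-stable, so $\loc(D)$ is equivariant and its section $1$ is invariant. The pair $(\loc(D),k\cdot1)$ is $q$-split for some $q$. By Theorem~\ref{T:St}, it has a Steinberg splitting of order $q$. Apply Lemma~\ref{L:inv} with $\Aa$ trivial, and let $\Omega$ vary. In view of (a), we get an additive map $\varphi\colon k(Y_\mu)\to k(Y_\mu)$ with $\varphi(a^qg)=a\varphi(g)$ and $\varphi(1)=1$.

Let $E'$ be any prime divisor on $Y^\circ_\mu$, and suppose $\ord_{E'}(g)\geq-a_{E'}$. The locus where $g$ is a section of $\loc(D)$ is a $G$-stable open set, and it meets $Z'$. The function $\varphi(g)$ is regular there, so $\ord_{E'}\varphi(g)\geq0$. Thus $\varphi$ defines a map $F^e_*\loc(E)\to\loc$ on $Y^\circ_\mu$ which sends $1$ to $1$. So $Y^\circ_\mu$ is globally F-regular.
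\end{proof}

\subsection{Proof of Theorem~\ref{T:Fano}}\label{s:proof}
Suppose $X$ has complexity at most two and is of dense globally F-regular type. By Propositions~\ref{P:Y} and~\ref{P:surf} and Lemma~\ref{L:fg}, every multi-section ring of $X$ is finitely generated. We now forget the group, reduce to a Mori dream space, and finish with the argument of \cite{GOST}.

Finite generation for $-K_X$ together with an ample divisor shows that the sheaf of algebras $\bigoplus_{m\geq0}\loc_X(-mK_X)$ is finitely generated. Its relative $\Proj$ is $\Q$-Gorenstein and small over $X$ \cite[Lemma 6.2]{KM}. By (F1) it is of dense globally F-regular type, so it is klt. It therefore has a small projective $\Q$-factorialization $X'$ \cite{BCHM}, again of dense globally F-regular type. By \cite{Sm} and semicontinuity, $H^1(X',\loc_{X'})=0$. Since $X'$ has the same multi-section rings as $X$, it is a Mori dream space \cite{HK}.

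Run a minimal model program for $-K_{X'}$. By (F1) and (F2), each variety in it has big anticanonical divisor on a dense set of reductions. So the program cannot end with a fibration on whose fibres the canonical divisor is ample. It ends with a $\Q$-factorial variety $X''$ on which $-K_{X''}$ is nef, and hence semiample. This variety is klt. On a dense set of reductions $-K_{X''}$ is both semiample and big. So its top self-intersection is positive, and it is big in characteristic zero.

Choose an effective $\Delta''\sim_\Q-K_{X''}$ with $(X'',\Delta'')$ klt. Let $\alpha$ and $\beta$ be the maps from a common resolution to $X'$ and $X''$. Then
\[
 \alpha^*(-K_{X'})=\beta^*(-K_{X''})+N
\]
with $N$ effective. Let $\Delta$ be the pushforward of $N+\beta^*\Delta''$ to $X$. It is effective and big, and $K_X+\Delta\sim_\Q0$. The pair $(X,\Delta)$ is crepant to $(X'',\Delta'')$, so it is klt. Write $\Delta\sim_\Q H+E$ with $H$ ample and $E$ effective. For small rational $\varepsilon>0$, the pair $(X,(1-\varepsilon)\Delta+\varepsilon E)$ is klt, and its log canonical class is $\Q$-linearly equivalent to $-\varepsilon H$. Hence $X$ is of Fano type. \qed

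\end{document}
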